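# The Milner–Sauer conjecture for inaccessible cofinalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner and Sauer conjectured in 1981 that a poset of singular cofinality $\lambda$ has an antichain of size $\operatorname{cf}\lambda$. We prove this in ZFC when $\operatorname{cf}\lambda$ is strongly inaccessible. For arbitrary cofinality, we show that a counterexample with $\lambda>2^{<\operatorname{cf}\lambda}$ yields a strong failure of the PCF conjecture. We also extend Pouzet's classification of directed sets without infinite antichains. For regular uncountable $\kappa$, every $(2^{<\kappa})^+$-directed poset with no antichain of size $\kappa$ is Tukey equivalent to a product of fewer than $\kappa$ regular cardinals.

## 1. Introduction

An *antichain* in a poset $P$ is a set of pairwise incomparable elements. The *cofinality* $\operatorname{cf}(P)$ is the least size of a cofinal subset.

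**Conjecture** (Milner–Sauer [MS]). If $\operatorname{cf}(P)=\lambda$ is singular, then $P$ has an antichain of size $\operatorname{cf}\lambda$.

### Previous results

Pouzet [Po] proved that a directed poset with no infinite antichain has a cofinal subset isomorphic to a finite product of regular cardinals. This gives the conjecture for $\operatorname{cf}\lambda=\omega$. For $\kappa=\operatorname{cf}\lambda>\omega$, the conjecture has been proved under each of the following hypotheses:

- $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$ (Milner–Prikry [MPr]);
- $\lambda^{<\kappa}=\lambda$ (Milner–Pouzet [MPo]; see also [HS], [Go]);
- $\operatorname{cf}([\lambda]^{<\kappa},\subseteq)=\lambda$ (Rinot [R1], and independently Magidor);
- $\operatorname{cov}(\lambda,\mu,\kappa,2)=\lambda$ for some $\mu<\lambda$ (Rinot [R2]).

The last result is the strongest, and it gives $\lambda^\kappa$ antichains. Its hypothesis says that there are $\lambda$ sets of size $<\mu$ such that every member of $[\lambda]^{<\kappa}$ is contained in one of them. This follows from PFA (see [R2], [R3]).

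All these hypotheses fail if $\lambda$ is a limit of cardinals $\mu$ of countable cofinality with $\operatorname{pp}(\mu)>\lambda$. This is the kind of failure of the Shelah Weak Hypothesis studied in [GS], and Gitik has since shown that it is consistent [G1]. As far as I know, the conjecture had not been proved in ZFC for any uncountable value of $\operatorname{cf}\lambda$.

### New results

The *PCF conjecture* states that $|\operatorname{pcf}(c)|=|c|$ for every set $c$ of regular cardinals with $|c|<\min c$.

**Theorem A.** Let $P$ be a poset whose cofinality $\lambda$ is singular.

1. If $\operatorname{cf}\lambda$ is strongly inaccessible, then $P$ has an antichain of size $\operatorname{cf}\lambda$.
2. If $\rho$ is infinite and $2^\rho<\operatorname{cf}\lambda$, then $P$ has an antichain of size $\rho^+$.
3. If the PCF conjecture holds and $2^{<\operatorname{cf}\lambda}<\lambda$, then $P$ has an antichain of size $\operatorname{cf}\lambda$.
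4. If $\mathrm{MA}+\neg\mathrm{CH}$ holds, $\operatorname{cf}\lambda>\omega$ and $2^{\aleph_0}<\lambda$, then $P$ has an uncountable antichain.

Parts (1) and (2) are theorems of ZFC, with no assumption on singular cardinal arithmetic. Part (4) shows that $\mathrm{MA}+\aleph_1<2^{\aleph_0}<\aleph_{\omega_1}$ implies the conjecture for every $\lambda$ of cofinality $\omega_1$. All four parts come from one ZFC theorem.

**Theorem B.** Let $\kappa$ be regular and uncountable, and let $\lambda>2^{<\kappa}$ be singular. Suppose that some poset of cofinality $\lambda$ has no antichain of size $\kappa$. Then there is a set $S$ of regular cardinals in the interval $(2^{<\kappa},\lambda)$, unbounded in $\lambda$, such that
$$\text{for every }T\subseteq S\text{ there is }c\subseteq T\text{ with }|c|<\kappa\text{ and }T\subseteq\operatorname{pcf}(c).$$

For comparison, Rinot's hypothesis implies that $\max\operatorname{pcf}(c)<\lambda$ for every nonempty set $c$ of fewer than $\kappa$ regular cardinals in $(\mu,\lambda)$. Indeed, the functions $\tau\mapsto\sup(B\cap\tau)$, for $B$ in the covering family, are cofinal in $\prod c$. When $\lambda>2^{<\kappa}$, Theorem B produces an antichain as soon as each such $\operatorname{pcf}(c)\cap\lambda$ is bounded in $\lambda$, however far $\operatorname{pcf}(c)$ reaches above $\lambda$.

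The proof also gives a structure theorem.

**Theorem C.** Let $\kappa$ be regular and uncountable. Every $(2^{<\kappa})^+$-directed poset with no antichain of size $\kappa$ is Tukey equivalent to a product of fewer than $\kappa$ regular cardinals. In particular, its cofinality is $1$ or regular.

**What is not proved.** I do not settle the conjecture for every cofinality. Two cases remain: $\lambda\le 2^{<\operatorname{cf}\lambda}$, and the case where a set $S$ as in Theorem B exists for $\kappa=\operatorname{cf}\lambda$. The PCF conjecture can fail by work of Gitik [G2], so it is a real hypothesis in Theorem A(3).

### Method

In the proof of Theorem 2 of [GS], Gitik and Shelah take a small elementary submodel $M$ closed under countable sequences, and replace each cardinal by the least member of $M$ above it. This divides an arbitrarily long interval of regular cardinals into few cells. They use pcf generators to limit the cofinalities that a single cell can produce.

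Our argument for posets resembles this scheme. A point is replaced by the least *down-set* in $M$ that contains it. The antichain condition makes this down-set exist, and the resulting cells are highly directed. In Section 3 we show that each cell is controlled by fewer than $\kappa$ regular cardinals. In Section 4 we use generators to remove the cofinalities that do not really occur. Section 5 deduces Theorems A and B.

## 2. Preliminaries

From now on $\kappa$ is regular and uncountable, and
$$\sigma=2^{<\kappa}.$$
Then $\kappa\le\sigma$ and $\sigma^{<\kappa}=\sigma$.

For a subset $X$ of a poset, ${\downarrow}X$ and ${\uparrow}X$ denote its downward and upward closures. A *down-set* is a set $X$ with $X={\downarrow}X$. *Bounded* means having an upper bound. A poset is *$\sigma^+$-directed* if it is nonempty and every subset of size $\le\sigma$ is bounded. Products are ordered pointwise, and the empty product has one point.

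### Bad sequences

A sequence $\langle x_\xi:\xi<\kappa\rangle$ is *bad* if $x_\xi\not\le x_\eta$ whenever $\xi<\eta$. A poset is a *$\kappa$-wqo* if it has no bad sequence of length $\kappa$. Every subset of a $\kappa$-wqo is a $\kappa$-wqo. The next lemma is standard.

**Lemma 2.1.**

(a) A poset $P$ with no antichain of size $\kappa$ has a cofinal subset that is a $\kappa$-wqo.

(b) In a $\kappa$-wqo, every family of down-sets has a subfamily of size $<\kappa$ with the same intersection.

*Proof.* (a) Well-order $P$ by $\prec$. Let $Q$ be the set of $x$ for which there is no $y\prec x$ with $x\le y$. The $\prec$-least element above any given point lies in $Q$, so $Q$ is cofinal.

Suppose that $\langle x_\xi:\xi<\kappa\rangle$ is bad in $Q$. Its terms are distinct. Taking the $\prec$-least term of each tail shows that
$$U=\{\xi: x_\xi\prec x_\eta\text{ for all }\eta>\xi\}$$
is unbounded in $\kappa$. For $\xi<\eta$ in $U$, badness gives $x_\xi\not\le x_\eta$, and the definition of $Q$ gives $x_\eta\not\le x_\xi$. So $P$ has an antichain of size $\kappa$, a contradiction.

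(b) Otherwise we can recursively choose, for $\xi<\kappa$, a member $F_\xi$ of the family and a point $x_\xi\in\bigcap_{\zeta<\xi}F_\zeta\setminus F_\xi$. If $\xi<\eta$, then $x_\eta\in F_\xi$ and $x_\xi\notin F_\xi$. So the sequence is bad. ∎

### Facts from pcf theory

For a set $c$ of regular cardinals, $\operatorname{pcf}(c)$ is the set of cofinalities of the ultraproducts $\prod c/U$. This operation preserves finite unions. It satisfies $c\subseteq\operatorname{pcf}(c)$, and $\min\operatorname{pcf}(c)=\min c$ for nonempty $c$. Put
$$J_{<\theta}=J_{<\theta}[c]=\{b\subseteq c:\operatorname{pcf}(b)\subseteq\theta\}.$$
We use the following theorems of Shelah [Sh]; see also [AM]. Let $c$ be nonempty and *progressive*, meaning $|c|<\min c$.

- **(P1)** $|\operatorname{pcf}(c)|\le2^{|c|}$, the set $\operatorname{pcf}(c)$ has a maximum, and $\operatorname{cf}(\prod c)=\max\operatorname{pcf}(c)$.
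- **(P2)** Every family of fewer than $\theta$ members of $\prod c$ has an upper bound modulo $J_{<\theta}$.
- **(P3)** Each $\theta\in\operatorname{pcf}(c)$ has a *generator* $b_\theta\subseteq c$. It satisfies $\max\operatorname{pcf}(b_\theta)=\theta$, and $\prod b_\theta$ has an increasing cofinal sequence of length $\theta$ modulo $J_{<\theta}$. For $e\subseteq c$, we have $\theta\in\operatorname{pcf}(e)$ if and only if $e\cap b_\theta\notin J_{<\theta}$.
- **(P4)** Let $x\subseteq\operatorname{pcf}(c)$ be progressive. Then $\operatorname{pcf}(x)\subseteq\operatorname{pcf}(c)$. Moreover, each $\theta\in\operatorname{pcf}(x)$ belongs to $\operatorname{pcf}(x_0)$ for some $x_0\subseteq x$ with $|x_0|\le|c|$ (localization).

Fact (P4) is needed only for Theorem A(4).

Call $c$ *admissible* if it is a set of fewer than $\kappa$ regular cardinals, all greater than $\sigma$. The empty set is allowed. An admissible set has at most $\sigma$ subsets, and its product is $\sigma^+$-directed.

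### Tukey maps and the spectrum

A map $\psi:D\to E$ between nonempty posets is a *Tukey map* if $\{x:\psi(x)\le e\}$ is bounded for every $e\in E$. We write $D\le_T E$ if there is such a map, and $D\equiv_T E$ if there are such maps in both directions. The relation $\le_T$ is transitive, and it implies $\operatorname{cf}(D)\le\operatorname{cf}(E)$. A poset is Tukey equivalent to each of its cofinal subsets.

We use only the part of the Tukey spectrum above $\sigma$:
$$\operatorname{Sp}(P)=\{\theta>\sigma:\theta\text{ is regular and }\theta\le_T P\}.$$
Thus $\theta\in\operatorname{Sp}(P)$ is witnessed by a sequence $\langle z_\alpha:\alpha<\theta\rangle$ such that each $x\in P$ lies above only boundedly many of its terms. If $\theta>\sigma$ is regular and $\theta\notin\operatorname{Sp}(P)$, then every $\theta$-sequence in $P$ has a bounded subsequence of length $\theta$.

The following facts are known; see [GM] and [Gil] for (a), and [Be] for (b).

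**Lemma 2.2.**

(a) If $c$ is admissible, then $\operatorname{Sp}(\prod c)=\operatorname{pcf}(c)$.

(b) If $D$ is $\sigma^+$-directed, $s\subseteq\operatorname{Sp}(D)$ and $|s|\le\sigma$, then $\prod s\le_T D$.

*Proof.* (a) If $\theta=\operatorname{cf}(\prod c/U)$, then an increasing cofinal $\theta$-sequence modulo $U$ witnesses $\theta\in\operatorname{Sp}(\prod c)$.

Conversely, let $\theta>\sigma$ be regular with $\theta\notin\operatorname{pcf}(c)$, and let $f_\alpha\in\prod c$ for $\alpha<\theta$. Since $J_{<\theta^+}=J_{<\theta}$, (P2) gives a bound $g$ for these functions modulo $J_{<\theta}$. For $\theta$ many $\alpha$, the set $\{\tau:f_\alpha(\tau)>g(\tau)\}$ is the same set $b\in J_{<\theta}$. By (P1), $\operatorname{cf}(\prod b)<\theta$. So $\theta$ many of these $f_\alpha$ also have a common bound on $b$, and hence a common bound in $\prod c$.

(b) For $\theta\in s$, fix a witness $\langle z^\theta_\alpha:\alpha<\theta\rangle$. Send $g\in\prod s$ to an upper bound of $\{z^\theta_{g(\theta)}:\theta\in s\}$. If this bound is $\le x$, then $g(\theta)\le\sup\{\alpha:z^\theta_\alpha\le x\}<\theta$ for every $\theta\in s$. So the map is Tukey. ∎

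The next lemma converts information about the spectrum into information about pcf.

**Lemma 2.3.** Let $Q$ be a $\kappa$-wqo and let $T\subseteq\operatorname{Sp}(Q)$. Then $T\subseteq\operatorname{pcf}(c)$ for some admissible $c\subseteq T$.

*Proof.* Define $c\subseteq T$ recursively, putting $\theta\in T$ into $c$ exactly when $\theta\notin\operatorname{pcf}(c\cap\theta)$. Then $T\subseteq\operatorname{pcf}(c)$. Suppose that $|c|\ge\kappa$, and let $B$ consist of the first $\kappa$ elements of $c$.

For $\tau\in B$, fix a witness $\langle z^\tau_\alpha:\alpha<\tau\rangle$ to $\tau\in\operatorname{Sp}(Q)$. For $x\in Q$, put
$$r_\tau(x)=\sup\{\alpha+1:z^\tau_\alpha\le x\}<\tau.$$
For $\theta\in B$, the set $B\cap\theta$ is admissible and $\theta\notin\operatorname{pcf}(B\cap\theta)$. By Lemma 2.2(a), there are an unbounded $X_\theta\subseteq\theta$ and a function $g_\theta\in\prod(B\cap\theta)$ such that
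$$r_\tau(z^\theta_\alpha)\le g_\theta(\tau)\qquad(\alpha\in X_\theta,\ \tau\in B\cap\theta).$$

Each $\tau\in B$ is regular and greater than $\kappa$. So we can choose $\alpha_\tau\in X_\tau$ with $\alpha_\tau\ge g_\theta(\tau)$ for all $\theta\in B$ above $\tau$. Put $x_\tau=z^\tau_{\alpha_\tau}$. If $\tau<\theta$ and $x_\tau\le x_\theta$, then
$$\alpha_\tau<r_\tau(x_\theta)\le g_\theta(\tau)\le\alpha_\tau,$$
which is impossible. Thus $\langle x_\tau:\tau\in B\rangle$ is a bad sequence, a contradiction. ∎

## 3. Cells and products

Call a poset *tame* if it is $\le_T\prod c$ for some admissible $c$.

Tameness passes downward under $\le_T$. It is also preserved by products of fewer than $\kappa$ factors. To see this, let $\eta<\kappa$, and let $\psi_\xi:D_\xi\to\prod c_\xi$ be Tukey maps for $\xi<\eta$, with each $c_\xi$ admissible. Then $c=\bigcup_\xi c_\xi$ is admissible, and
$$\psi(d)(\tau)=\sup\{\psi_\xi(d_\xi)(\tau):\xi<\eta,\ \tau\in c_\xi\}$$
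defines a Tukey map from $\prod_\xi D_\xi$ to $\prod c$.

We begin with the decomposition into cells. Decompositions into few directed sets under an antichain condition go back to Milner and Prikry [MPr]. We obtain the form we need from a projection to a submodel, similar to the one used in [GS].

**Lemma 3.1.** Every $\kappa$-wqo $Q$ is a union of at most $\sigma$ subsets, each of which is $\sigma^+$-directed.

*Proof.* Let $\chi$ be a large regular cardinal. Choose $M\prec H(\chi)$ of size $\sigma$, closed under sequences of length $<\kappa$, with $(Q,\le)\in M$ and $\sigma+1\subseteq M$. For $x\in Q$, let
$$K(x)=\bigcap\{F\in M:F\text{ is a down-set of }Q\text{ and }x\in F\}.$$
By Lemma 2.1(b) and the closure of $M$, we have $K(x)\in M$. So there are at most $\sigma$ such sets, and they cover $Q$.

Every $a\in K(x)\cap M$ satisfies $a\le x$. Otherwise $Q\setminus{\uparrow}a$ would be a down-set in $M$ containing $x$ and omitting $a$.

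Suppose that $K(x)$ is not $\sigma^+$-directed. By elementarity, there is $A\in M$ with $A\subseteq K(x)$ and $|A|\le\sigma$ that has no bound in $K(x)$. But $A\subseteq M$, so $x$ is such a bound. ∎

For an ideal $\mathcal I$ of subsets of $Q$, proper or not, let $\mathcal I^{\downarrow}$ be the family of down-sets of $Q$ that belong to $\mathcal I$, ordered by inclusion. The ideal is *$\sigma^+$-complete* if it is closed under unions of at most $\sigma$ sets.

**Lemma 3.2.** Let $\mathcal I$ be a $\sigma^+$-complete ideal on a $\kappa$-wqo $Q$. There are $\eta<\kappa$ and $\sigma^+$-directed sets $K_\xi\subseteq Q$, for $\xi<\eta$, such that
$$\mathcal I^{\downarrow}\le_T\prod_{\xi<\eta}K_\xi.$$

*Proof.* We recursively choose $\sigma^+$-directed sets $K_\xi\notin\mathcal I$. Suppose they have been chosen for $\xi<\eta$. For $d\in\prod_{\xi<\eta}K_\xi$, put
$$F_d=Q\setminus{\uparrow}\{d_\xi:\xi<\eta\}.$$
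This is a down-set, and it increases with $d$.

If every $F_d$ belongs to $\mathcal I$, stop. Otherwise choose $d^\eta$ with $F_{d^\eta}\notin\mathcal I$. Apply Lemma 3.1 to $F_{d^\eta}$. Since $\mathcal I$ is $\sigma^+$-complete, this gives a $\sigma^+$-directed set $K_\eta\subseteq F_{d^\eta}$ with $K_\eta\notin\mathcal I$.

Suppose that the recursion continues through all $\eta<\kappa$. Since $\kappa\le\sigma$, we can choose $a_\xi\in K_\xi$ above $d^\eta_\xi$ for all $\eta\in(\xi,\kappa)$. For $\xi<\eta$ we have $a_\eta\in F_{d^\eta}$. Hence $d^\eta_\xi\not\le a_\eta$, and so $a_\xi\not\le a_\eta$. This is a bad sequence, a contradiction.

So the recursion stops at some $\eta<\kappa$. No $F\in\mathcal I^\downarrow$ contains any $K_\xi$, so we can choose
$$\psi(F)\in\prod_{\xi<\eta}(K_\xi\setminus F).$$
As $F$ is a down-set, $F\subseteq F_{\psi(F)}$. Therefore $\psi(F)\le d$ implies $F\subseteq F_d$, and $F_d\in\mathcal I^\downarrow$. Thus $\psi$ is a Tukey map. ∎

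Lemma 3.2 reduces an ideal on $Q$ to directed subsets of $Q$. We now reduce a directed set to an ideal on a strictly smaller set. The two reductions support an induction in the spirit of Pouzet's theorem.

**Theorem 3.3.**

(a) Every $\sigma^+$-directed $\kappa$-wqo $D$ is tame.

(b) If $\mathcal I$ is a $\sigma^+$-complete ideal on a $\kappa$-wqo, then $\mathcal I^\downarrow$ is tame.

*Proof.* Part (b) follows from (a) and Lemma 3.2. We prove (a) by induction on $\nu=|D|$.

If $D$ has a greatest element, take $c=\emptyset$. If $D$ has a cofinal subset of size $<\nu$, apply the induction hypothesis to that subset. So assume that $\operatorname{cf}(D)=\nu$ is infinite.

Put $\theta=\operatorname{cf}\nu$, and write $D$ as an increasing union $\bigcup_{\alpha<\theta}D_\alpha$ with $|D_\alpha|<\nu$. Choosing one point outside each ${\downarrow}D_\alpha$ gives an unbounded set. Hence $\theta>\sigma$.

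For $\delta,\alpha<\theta$ and $z\in D$, let
$$C(\delta,\alpha,z)=\{y\in D_\alpha: D_\delta\cap{\downarrow}y\subseteq{\downarrow}z\}.$$

**Claim.** There is $\delta<\theta$ such that $C(\delta,\alpha,z)$ is bounded in $D$ for all $\alpha$ and $z$.

*Proof of the claim.* Suppose not. Recursively, for $\eta<\kappa$, put $\delta_\eta=\sup_{\xi<\eta}\alpha_\xi<\theta$, and choose $\alpha_\eta$ and $z_\eta$ such that $C(\delta_\eta,\alpha_\eta,z_\eta)$ is unbounded. Let $z$ bound all the $z_\eta$. Choose
$$a_\eta\in C(\delta_\eta,\alpha_\eta,z_\eta)\quad\text{with}\quad a_\eta\not\le z.$$
If $\xi<\eta$, then $a_\xi\in D_{\alpha_\xi}\subseteq D_{\delta_\eta}$. So $a_\xi\le a_\eta$ would imply $a_\xi\le z_\eta\le z$. Hence the sequence is bad, and this contradiction proves the claim.

Fix such a $\delta$. Let $\mathcal I$ be the ideal of those subsets of $D_\delta$ that are bounded in $D$. It is $\sigma^+$-complete. Since $|D_\delta|<\nu$, Lemma 3.2 and the induction hypothesis show that $\mathcal I^\downarrow$ is tame. Therefore $\theta\times\mathcal I^\downarrow$ is tame.

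Define $\psi:D\to\theta\times\mathcal I^\downarrow$ by
$$\psi(y)=\bigl(\min\{\alpha:y\in D_\alpha\},\ D_\delta\cap{\downarrow}y\bigr).$$
Given $(\alpha,F)\in\theta\times\mathcal I^\downarrow$, let $z\in D$ bound $F$. Then $\{y:\psi(y)\le(\alpha,F)\}$ is contained in $C(\delta,\alpha,z)$, which is bounded. So $\psi$ is a Tukey map, and $D$ is tame. ∎

## 4. Removing unused cofinalities

**Proposition 4.1.** Let $D$ be $\sigma^+$-directed and tame, and let $s=\operatorname{Sp}(D)$. Then $|s|\le\sigma$ and $D\equiv_T\prod s$.

*Proof.* Fix a Tukey map $\psi:D\to\prod c$ with $c$ admissible. By Lemma 2.2(a), $s\subseteq\operatorname{pcf}(c)$, so $|s|\le\sigma$. By Lemma 2.2(b), $\prod s\le_T D$. For the other direction we need the following.

**Claim.** Suppose that $b\subseteq c$ and $\operatorname{pcf}(b)\cap s=\emptyset$. Let $X\subseteq D$, and suppose that $\{\psi(x){\restriction}(c\setminus b):x\in X\}$ is bounded in $\prod(c\setminus b)$. Then $X$ is bounded in $D$.

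*Proof of the claim.* For $b=\emptyset$ this holds because $\psi$ is Tukey. For nonempty $b$, we use induction on $\theta=\max\operatorname{pcf}(b)$.

By (P1), fix a cofinal subset $\{h_\beta:\beta<\theta\}$ of $\prod b$. Put
$$X_\alpha=\{x\in X:\psi(x){\restriction}b\le h_\beta\text{ for some }\beta<\alpha\}\qquad(\alpha<\theta).$$
These sets increase, and their union is $X$.

Fix $\alpha<\theta$. By (P2), let $k\in\prod b$ bound $\{h_\beta:\beta<\alpha\}$ modulo $J_{<\theta}[b]$. For $x\in X_\alpha$, the set
$$e(x)=\{\tau\in b:\psi(x)(\tau)>k(\tau)\}$$
belongs to $J_{<\theta}[b]$. For each $e\in J_{<\theta}[b]$, the induction hypothesis applies to $e$ and $\{x\in X_\alpha:e(x)=e\}$, so that set is bounded. There are at most $\sigma$ choices of $e$. Hence $X_\alpha$ has a bound $d_\alpha\in D$.

Since $\theta\notin s$, some $d\in D$ lies above $d_\alpha$ for unboundedly many $\alpha<\theta$. This $d$ bounds $X$, which proves the claim.

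For $\theta\in s$, use (P3) to fix a generator $b_\theta\subseteq c$ and a sequence $\langle f^\theta_\alpha:\alpha<\theta\rangle$ that is increasing and cofinal in $\prod b_\theta$ modulo $J_{<\theta}$. Define $\varphi:D\to\prod s$ by
$$\varphi(x)(\theta)=\min\{\alpha:\psi(x){\restriction}b_\theta\le f^\theta_\alpha\text{ modulo }J_{<\theta}\}.$$
We show that $\varphi$ is a Tukey map. Fix $g\in\prod s$. Since $|s|\le\sigma$, there is $h\in\prod c$ with $h{\restriction}b_\theta\ge f^\theta_{g(\theta)}$ for all $\theta\in s$.

Suppose that $\varphi(x)\le g$, and let
$$b(x)=\{\tau\in c:\psi(x)(\tau)>h(\tau)\}.$$
Then $b(x)\cap b_\theta\in J_{<\theta}$ for every $\theta\in s$. By (P3), $\operatorname{pcf}(b(x))\cap s=\emptyset$.

Divide $\{x:\varphi(x)\le g\}$ into at most $\sigma$ parts according to the value of $b(x)$. Each part is bounded by the claim, so their union is bounded. ∎

**Proof of Theorem C.** Let $D$ be the given poset. By Lemma 2.1(a), we may replace it by a cofinal subset and assume that it is a $\sigma^+$-directed $\kappa$-wqo. By Theorem 3.3 and Proposition 4.1, $D\equiv_T\prod s$, where $s=\operatorname{Sp}(D)$ has size at most $\sigma$.

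Lemma 2.3 gives an admissible $c\subseteq s$ with $s\subseteq\operatorname{pcf}(c)=\operatorname{Sp}(\prod c)$. Applying Lemma 2.2(b) twice, we get
$$D\le_T\prod s\le_T\prod c\le_T D.$$
So $D\equiv_T\prod c$. Its cofinality is $1$ if $c$ is empty, and $\max\operatorname{pcf}(c)$ otherwise. ∎

## 5. Posets of singular cofinality

The *external cofinality* of $Z\subseteq Q$ is
$$\operatorname{cf}_Q(Z)=\min\{|Y|:Y\subseteq Q,\ Z\subseteq{\downarrow}Y\}.$$
It is monotone and subadditive, and $\operatorname{cf}_Q(Z)\le|Z|$. The following observation is essentially known; compare [HS] and [Go].

**Lemma 5.1.** Suppose that $\operatorname{cf}(Q)=\lambda$ is singular and $\mu<\lambda$. Then there are a regular $\theta\in(\mu,\lambda)$ and a set $Z\subseteq Q$ with $|Z|=\operatorname{cf}_Q(Z)=\theta$.

*Proof.* We may assume that $\mu\ge\operatorname{cf}\lambda$. Write a cofinal set of size $\lambda$ as a union of $\operatorname{cf}\lambda$ smaller sets. By subadditivity, one of them has external cofinality in $(\mu,\lambda)$.

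Let $\theta$ be the least cardinal above $\mu$ of the form $\operatorname{cf}_Q(X)$. Then $\theta<\lambda$. For such an $X$, choose $Z$ of size $\theta$ with $X\subseteq{\downarrow}Z$. Then $\operatorname{cf}_Q(Z)=\theta$.

By minimality, every set of size $<\theta$ has external cofinality at most $\mu$. If $\theta$ were singular, splitting $Z$ into $\operatorname{cf}\theta$ smaller sets would give $\theta\le\mu\cdot\operatorname{cf}\theta<\theta$. ∎

In the next proposition $Q$ need not be directed. We apply the structure theory to an ideal instead.

**Proposition 5.2.** Let $Q$ be a $\kappa$-wqo and let $\theta>\sigma$ be regular. If some $Z\subseteq Q$ satisfies $|Z|=\operatorname{cf}_Q(Z)=\theta$, then $\theta\in\operatorname{Sp}(Q)$.

*Proof.* Let
$$\mathcal I=\{X\subseteq Z:\operatorname{cf}_Q(X)<\theta\}.$$
This is a proper ideal on the $\kappa$-wqo $Z$, closed under unions of fewer than $\theta$ sets. Let $D=\mathcal I^\downarrow$. Every subset of $D$ of size $<\theta$ is bounded, so $\operatorname{Sp}(D)$ has no member below $\theta$.

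Put $s=\operatorname{Sp}(D)\cup\{\theta\}$. By Theorem 3.3(b) and Proposition 4.1, there is a Tukey map $\psi:D\to\prod s$. (If $\theta\notin\operatorname{Sp}(D)$, let the extra coordinate be $0$.) For $\alpha<\theta$, put
$$G_\alpha=\bigcup\{F\in D:\psi(F)(\theta)\le\alpha\}.$$

Since $|G_\alpha|\le\theta$, the set $G_\alpha$ is already the union of at most $\theta$ of these sets $F$. Their images under $\psi$ are bounded at the coordinate $\theta$ by $\alpha$. They are bounded at every other coordinate too, because the other members of $s$ are regular and greater than $\theta$. As $\psi$ is Tukey, these sets $F$ have a bound in $D$. Hence $G_\alpha\in\mathcal I$, and we can choose $z_\alpha\in Z\setminus G_\alpha$.

Let $x\in Q$. Then $F=Z\cap{\downarrow}x$ belongs to $D$. For every $\alpha\ge\psi(F)(\theta)$ we have $F\subseteq G_\alpha$, and so $z_\alpha\not\le x$. Thus $\langle z_\alpha:\alpha<\theta\rangle$ witnesses $\theta\in\operatorname{Sp}(Q)$. ∎

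**Proof of Theorem B.** By Lemma 2.1(a), the given poset has a cofinal subset $Q$ that is a $\kappa$-wqo, and $\operatorname{cf}(Q)=\lambda$. Put $S=\operatorname{Sp}(Q)\cap\lambda$. By Lemma 5.1 and Proposition 5.2, $S$ is unbounded in $\lambda$. By Lemma 2.3, it has the required property. ∎

**Proof of Theorem A.**

*Parts (1) and (2).* Take $\kappa=\operatorname{cf}\lambda$ in (1), and $\kappa=\rho^+$ in (2). In both cases $2^\nu<\operatorname{cf}\lambda$ for all $\nu<\kappa$, so $2^{<\kappa}\le\operatorname{cf}\lambda<\lambda$.

Suppose that $P$ has no antichain of size $\kappa$. Theorem B, with $T=S$, gives an admissible $c$ such that $\operatorname{pcf}(c)\cap\lambda$ is unbounded in $\lambda$. By (P1),
$$\operatorname{cf}\lambda\le|\operatorname{pcf}(c)|\le2^{|c|}<\operatorname{cf}\lambda,$$
a contradiction.

*Part (3).* The case $\operatorname{cf}\lambda=\omega$ is Pouzet's theorem. Otherwise take $\kappa=\operatorname{cf}\lambda$. If $P$ has no antichain of size $\kappa$, then Theorem B gives a progressive $c$ with $|c|<\kappa\le|\operatorname{pcf}(c)|$. This contradicts the PCF conjecture.

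*Part (4).* We use Szentmiklóssy's theorem [Sz] (see also [Ba]): under $\mathrm{MA}+\neg\mathrm{CH}$, every hereditarily separable subspace of a compact Hausdorff space of countable tightness is Lindelöf.

Suppose that $P$ has no uncountable antichain. Apply Theorem B with $\kappa=\omega_1$, so that $\sigma=2^{\aleph_0}$. The resulting set $S$ is uncountable, and it is contained in $A=\operatorname{pcf}(c)$ for some countable $c\subseteq S$. We have $|A|\le2^{\aleph_0}<\min A$, so every nonempty subset of $A$ is progressive. By (P4), $x\mapsto\operatorname{pcf}(x)$ is the closure operator of a countably tight topology on $A$.

We recall why this topology is compact Hausdorff. An ultrafilter $U$ on $A$ converges to $\tau$ exactly when $\tau\in\operatorname{pcf}(x)$ for all $x\in U$. So $U$ converges to $\theta=\operatorname{cf}(\prod A/U)$. Take generators for $A$.

- Since $\theta\notin\operatorname{pcf}(A\setminus b_\theta)$, we have $b_\theta\in U$. This excludes every limit $\tau>\theta$.
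- If $\tau\in A$ and $\tau<\theta$, then $b_\tau\notin U$. So $A\setminus b_\tau\in U$, which excludes the limit $\tau$.

Thus every ultrafilter on $A$ has exactly one limit.

Let $B$ consist of the first $\omega_1$ elements of $S$. By Theorem B, every subset of $B$ has a countable dense subset. Since $\min\operatorname{pcf}(x)=\min x$, the proper initial segments of $B$ are open in $B$. They form a cover with no countable subcover. So $B$ is hereditarily separable and not Lindelöf, contradicting Szentmiklóssy's theorem. ∎
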